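# An elementary proof that the theory of nonabelian free groups has no model companion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Sklinos proved that the theory of nonabelian free groups has no model companion, using the implicit function theorem for free groups and uniform small cancellation for actions on trees. We give a short, self-contained proof whose group theory consists only of cancelling and counting letters in reduced words.

## 1. The result and its background

We use the language $\{\cdot,{}^{-1},1\}$, and formulas have no parameters. A *model companion* of a theory $T$ is a model complete theory with the same universal consequences as $T$.

Let $F$ be the free group of rank two. All nonabelian free groups satisfy the same universal sentences, since each contains a copy of $F$ and its finitely generated subgroups embed in $F$.

**Theorem.** *No model complete theory has as its universal consequences exactly the universal sentences true in $F$. That is, the theory of nonabelian free groups has no model companion.*

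The same conclusion follows for the theory of any group universally equivalent to $F$, such as a nonabelian limit group [R].

**Previous work.** The theorem is due to Kharlampovich and Sklinos [KS]. Theirs is the only proof I know, although I have not been able to search for later ones. It quotes the solution of Tarski's problem, which the observation above makes unnecessary, and rests on two substantial inputs:

1. A version of the implicit function theorem of Kharlampovich–Myasnikov and Sela [KM, S], with inequations, that is uniform over small cancellation elements.
2. A uniform construction of small cancellation elements, deduced from three results on groups acting on trees [CGN].

**What is new.** We remove both inputs. The first is replaced by a pigeonhole argument and the insertion of a new letter into words (Lemma 1). The second is replaced by direct inspection of one explicit word (Lemmas 2 and 3). Beyond basic facts about free groups, the proof quotes only Robinson's criterion: *modulo a model complete theory, every formula is equivalent to an existential formula* [CK, Theorem 3.5.1].

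**Borrowed ideas.** The logical outline in Section 4, using nonsquares, finitely many test words and the map $z\mapsto z^2$, is that of [KS]. Words with increasing exponents, and the replacement of an uncancelled piece by a variable, go back to Merzlyakov [M]. Counting subwords that cross cuts is familiar from word equations [PR]. The insertion map is a noncommutative analogue of Brooks's counting quasimorphisms [B].

**Conventions.** We identify elements of $F$ with reduced words in a fixed basis and write $|g|$ for length. Subwords are contiguous, and their occurrences may overlap. Put $F'=F*\langle z\rangle$.

A word is a **marker** of $g\in F$ if it occurs exactly once in $g$ and does not occur in $g^{-1}$.

## 2. Inserting a letter at a marker

**Lemma 1.** *For every existential formula $\theta(x)$ there is an integer $C\ge0$ with the following property. If $F\models\theta(g)$ and, for some $\ell\ge1$, the word $g$ has more than $C\ell$ markers of length $\ell$, then $F'\models\theta(z)$.*

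*Proof.* Write $\theta$ as a finite disjunction of formulas $\exists\bar y\,S(x,\bar y)$, where $S$ is a finite system of equations and inequations. It suffices to treat one disjunct, since we can then take the largest constant. After adding variables for initial segments of the equations, we may assume that each equation has the form $v_1v_2v_3=1$, where each $v_i$ is a variable, the inverse of a variable, or $1$. Let $k$ be the number of equations and put $C=6k$.

Fix a solution of $S$ in $F$ with $x=g$. Each equation becomes a relation $h_1h_2h_3=1$, so there are factorizations without cancellation
$$
h_1=r\cdot s^{-1},\qquad h_2=s\cdot t^{-1},\qquad h_3=t\cdot r^{-1}. \tag{1}
$$
Here $s$ is the prefix of $h_2$ that cancels in $h_1h_2$, and factors may be empty. Call the three dots in (1) *cuts*. There are $3k$ cuts in all. Each is crossed by at most $\ell-1$ subwords of length $\ell$, where *crossing* means having letters on both sides. Since $g$ has more than $6k\ell$ markers of length $\ell$, it has a marker $u$ such that neither $u$ nor $u^{-1}$ crosses any cut.

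For $h\in F$, define $f(h)\in F'$ by simultaneously inserting $z$ just before each occurrence of $u$ in $h$, and $z^{-1}$ just after each occurrence of $u^{-1}$. (If both land in the same gap, they cancel in either order.) Then $f(1)=1$ and $f(h^{-1})=f(h)^{-1}$. Apply $f$ to the value of every variable.

*The equations still hold.* In (1), every occurrence of $u^{\pm1}$ lies within a single factor. Hence
$$
f(h_1)f(h_2)f(h_3)=f(r)f(s)^{-1}\,f(s)f(t)^{-1}\,f(t)f(r)^{-1}=1.
$$

*The inequations still hold.* The retraction $F'\to F$ that kills $z$ sends the new values to the old ones.

Thus $F'\models\theta(f(g))$. Since $u$ is a marker, $f(g)=g_1zg_2$ with $g_1,g_2\in F$. The automorphism of $F'$ that fixes $F$ and sends $z$ to $g_1^{-1}zg_2^{-1}$ takes $f(g)$ to $z$. Hence $F'\models\theta(z)$. ∎

## 3. A word with many markers

Put
$$
w_n(p,q)=(pq)(p^2q)\cdots(p^nq)\,p.
$$

**Lemma 2.** *Let $n\ge8$. Suppose that $a,b\in F$ do not commute and that there is no cancellation in $aa$, $ab$ or $ba$. Then, for some $\ell\ge1$, the word $g=w_n(a,b)$ has more than $(n/8-1)\ell$ markers of length $\ell$.*

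*Proof.* The word $g=ab\,a^2b\cdots a^nb\,a$ is reduced as written. Put $L=n|a|+|b|$ and $\ell=4L$. Then $|g|\ge nL/2=n\ell/8$. It therefore suffices to show that each of the $|g|-\ell+1$ subwords of length $\ell$ is a marker, which also makes them distinct.

Let $B_i$ be the copy of $aba$ around the $i$-th displayed $b$. The blocks $B_1,\dots,B_n$ are disjoint and have length at most $L$. The word $g$ begins with $B_1$ and ends with $B_n$. The block $B_{i+1}$ is $B_i$ shifted by $d_i=(i+1)|a|+|b|$, and
$$
d_1<d_2<\dots<d_{n-1}=L.
$$

In any word, define a *break* to be an occurrence of a subword of length $|a|+1$ whose first and last letters differ. Order breaks by their starting positions. Let $m$ be the number of breaks in $aba$. They correspond to the positions at which its prefix $ab$ differs from its suffix $ba$, so $m\ge1$.

A power of $a$ has no breaks. So every break of $g$ meets a displayed $b$, and hence lies in the corresponding block. The breaks of $g$ are therefore exactly the $m$ breaks in each block.

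Define the *stride* of a break to be the distance from its start to the start of the $m$-th next break, if there is one. For $i<n$, every break in $B_i$ has stride $d_i$. So the sequence of strides in $g$ is
$$
\underbrace{d_1,\dots,d_1}_{m},\ \underbrace{d_2,\dots,d_2}_{m},\ \dots,\ \underbrace{d_{n-1},\dots,d_{n-1}}_{m}. \tag{2}
$$
The breaks of $g^{-1}$ are the mirror images of those of $g$, so its sequence of strides is (2) reversed.

Now let $u$ be a subword of $g$ of length $4L$. Since the block lengths and the shifts are at most $L$, it contains three consecutive blocks $B_i,B_{i+1},B_{i+2}$. Thus $u$ has two consecutive breaks whose strides, measured within $u$, are $d_i$ and $d_{i+1}$, in that order. Wherever $u$ occurs in a word, these breaks remain consecutive and keep their strides. By (2), such a pair appears exactly once in $g$ and never in $g^{-1}$. Hence $u$ is a marker. ∎

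The hypothesis on cancellation is easy to arrange.

**Lemma 3.** *Let $a,b\in F$ be nontrivial. After conjugating both by the same element, and possibly replacing $a$ by $a^{-1}$, there is no cancellation in $aa$, $ab$ or $ba$.*

*Proof.* Among the simultaneous conjugates with $a$ cyclically reduced, choose one with $|b|$ least. There is no cancellation in $aa$ or $a^{-1}a^{-1}$. The words $a$ and $a^{-1}$ have different last letters and different first letters. So at most one of $ab$, $a^{-1}b$ has cancellation, and at most one of $ba$, $ba^{-1}$ does.

Suppose that neither $a$ nor $a^{-1}$ works. After exchanging them if necessary, both $a^{-1}b$ and $ba$ have cancellation. If $c$ is the first letter of $a$, then $b$ begins with $c$ and ends with $c^{-1}$. Now $c^{-1}ac$ is a cyclic permutation of $a$, while $c^{-1}bc$ is shorter than $b$. This contradicts minimality. ∎

## 4. Proof of the theorem

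Suppose that $U$ is model complete and that its universal consequences are exactly the universal sentences true in $F$, or equivalently in $F'$. Choose an existential formula $\phi(x)$ equivalent modulo $U$ to "$x$ is not a square", and put
$$
\theta(x):=\phi(x)\vee\exists y\,(y^2=x).
$$
Then $\theta$ is existential and $U\models\forall x\,\theta(x)$.

**The formula $\theta(z)$ fails in $F'$.** The universal sentence $\forall y\,\neg\phi(y^2)$ follows from $U$, so $\phi(z^2)$ fails in $F'$. The embedding $F'\to F'$ that fixes $F$ and sends $z$ to $z^2$ preserves existential formulas, so $\phi(z)$ fails too. Finally, $z$ is not a square, since its exponent sum in $z$ is odd.

**The formula $\theta(z)$ holds in $F'$.** Take $C$ from Lemma 1 and put $n=8(C+1)$. Commutativity is a universal sentence false in $F$, so $U$ has a nonabelian model. That model satisfies the existential sentence
$$
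\exists p\,\exists q\,\bigl(pq\ne qp\ \wedge\ \theta(w_n(p,q))\ \wedge\ \theta(w_n(p^{-1},q))\bigr). \tag{3}
$$
The negation of (3) is universal and does not follow from $U$. Hence (3) holds in $F$, say with witnesses $a,b$.

The set of witnesses is closed under simultaneous conjugation and under $(a,b)\mapsto(a^{-1},b)$. By Lemma 3, we may assume that there is no cancellation in $aa$, $ab$ or $ba$. The element $g=w_n(a,b)$ satisfies $\theta$, and by Lemma 2 it has more than $C\ell$ markers of some length $\ell$. Lemma 1 now gives $F'\models\theta(z)$.

This contradiction proves the theorem. ∎

## References

Details other than those of [KS] are from memory, including the identification of [CGN] with the item that [KS] cites as MR4206600.

- **[B]** R. Brooks, *Some remarks on bounded cohomology*, Ann. of Math. Studies 97 (1981).
- **[CGN]** M. Casals-Ruiz, A. Garreta, J. de la Nuez González, *On the positive theory of groups acting on trees*, Int. Math. Res. Not. (2021).
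- **[CK]** C. C. Chang, H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
- **[KM]** O. Kharlampovich, A. Myasnikov, *Implicit function theorem over free groups*, J. Algebra 290 (2005).
- **[KS]** O. Kharlampovich, R. Sklinos, *The theory of nonabelian free groups has no model companion*, arXiv, September 2026.
- **[M]** Yu. I. Merzlyakov, *Positive formulae on free groups*, Algebra i Logika 5 (1966).
- **[PR]** W. Plandowski, W. Rytter, *Application of Lempel–Ziv encodings to the solution of word equations*, ICALP 1998.
- **[R]** V. N. Remeslennikov, *∃-free groups*, Siberian Math. J. 30 (1989).
- **[S]** Z. Sela, *Diophantine geometry over groups II: completions, closures and formal solutions*, Israel J. Math. 134 (2003).
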